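\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\at}{\operatorname{at}}

\begin{document}

\title{A local version of the Petersen coloring conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
In the language of flows, the Petersen coloring conjecture says that every bridgeless graph has a flow whose values are the edges of the Petersen graph. It would have been the strongest statement of its kind, and it was refuted in 2026. We prove that a local version holds at every scale. For every $n$ there is a number $d$ such that every graph $G$ has a $\Z_2^d$-flow, any $n$ values of which can be mapped linearly back to edges of $G$. Hence all bridgeless graphs have flows in one finite set, any $n$ elements of which map to a fixed bridgeless cubic graph. For $n\leq 59$ this graph can be the Petersen graph. We deduce that no finite set of flow values, in any abelian group, can take the place of Jaeger's: every theorem of this kind has a strictly stronger one. We also obtain a flow theorem with the optimal odd edge-connectivity.}
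\end{abstract}

\section{Introduction}
The appeal of Jaeger's Petersen coloring conjecture \cite{Jaeger_1988} was that a single finite object would govern the cycle spaces of all bridgeless graphs. The 8-flow theorem, the Berge-Fulkerson conjecture and the 5-cycle double cover conjecture would all follow by inspecting that object. Jin and Kang \cite{Jin_Kang} proved an approximation in which the coloring may fail on some edges of the graph. The conjecture itself is now known to be false \cite{Goedgebeur,Putman}. This leaves two questions: how much of Jaeger's picture is true, and can some larger object play the role intended for the Petersen graph?

We answer both for flows with values in a finite set. Our approximation is valid on every edge of the graph, and what is relaxed is the set of values. This set need not come from a graph, but each of its subsets of a prescribed size maps to a graph. We show that such sets exist for every prescribed size, and as a consequence that the answer to the second question is negative.

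\subsection{Petersen coloring conjecture}
Graphs are finite and may have loops and parallel edges. A \emph{Petersen coloring} of a cubic graph $G$ maps $E(G)$ to the edges of the Petersen graph $P$ so that the three edges at any vertex go to the three edges at some vertex. By \cite{Jaeger_1985}, such a coloring exists if and only if $G$ has a normal 5-edge-coloring. Jaeger conjectured that every bridgeless cubic graph has one. The theorem of Jin and Kang gives a proper 5-edge-coloring with at most $\mu_3(G)$ abnormal edges, where $\mu_3(G)$ is the least number of edges missed by three perfect matchings. The following is known about counterexamples; the second part was obtained by computer.

\begin{theorem}[\cite{Goedgebeur}]\label{thm_counter}
There is a connected bridgeless cubic graph of order 52 with no Petersen coloring. Every bridgeless cubic graph of order at most 38 has a Petersen coloring.
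\end{theorem}

\subsection{Flows with restricted values}
A \emph{configuration} is a finite subset of a vector space over $\Z_2$. For configurations $A$ and $B$, write $A\to B$ if some linear map from the span $\langle A\rangle$ to $\langle B\rangle$ carries $A$ into $B$. A \emph{$B$-flow} is a flow with all its values in $B$. We call $B$ \emph{universal} if $0\notin B$ and every bridgeless graph has a $B$-flow. If $A\to B$, then every $A$-flow yields a $B$-flow, so the universality of $A$ is the stronger statement.

The 8-flow theorem \cite{Jaeger_1979} says that $\Z_2^3\setminus\{0\}$ is universal. The recent proof of the cycle double cover conjecture (see \cite{Oum}) shows that the vectors of weight 2 in $\Z_2^8$ form a universal configuration. The 5-cycle double cover conjecture makes this claim for the vectors of weight 2 in $\Z_2^5$, and the Berge-Fulkerson conjecture makes it for those of weight 4 in $\Z_2^6$.

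Each graph $G$ defines a configuration. Let $W(G)$ be the quotient of $\Z_2^{E(G)}$ by the space of edge-cuts. Denote by $[X]$ the class of $X\subseteq E(G)$, and put
$$B(G)=\{[e]\colon\ e\in E(G)\}.$$
A $\Z_2^d$-flow on $G$ is the same thing as a linear map $W(G)\to\Z_2^d$. So $G$ has a $B$-flow if and only if $B(G)\to B$, and $G$ is bridgeless if and only if $0\notin B(G)$. The relation $B(G)\to B(H)$ means that $G$ has a cycle-continuous mapping to $H$ in the sense of \cite{DNR}. A cubic graph has a Petersen coloring if and only if it has a $B(P)$-flow. Thus Jaeger's conjecture says that $B(P)$ is universal. Since $B(P)\to B$ for every universal $B$, it would have implied all other true statements of this form.

\subsection{Flows that map back locally}
Our main result holds for all graphs, with no assumption on sparsity or connectivity.

\begin{theorem}\label{thm_main}
For every $n$ there is a number $d$ such that every graph $G$ has a $\Z_2^d$-flow $\phi$ with the following property: $A\to B(G)$ for every set $A$ of at most $n$ values of $\phi$.
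\end{theorem}

The case $n=1$ is the existence of nowhere-zero flows of bounded order in bridgeless graphs. For general $n$ we obtain the local version of Jaeger's conjecture.

\begin{corollary}\label{cor_local}
For every $n$ there are a universal configuration $B$ and a bridgeless cubic graph $H$ such that $A\to B(H)$ for every $A\subseteq B$ with $|A|\leq n$. One can take $H=P$ if $n\leq 59$, and one cannot if $n\geq 78$.
\end{corollary}

The next corollary says that no statement of this form can replace the conjecture, whatever the group.

\begin{corollary}\label{cor_strongest}
Let $B$ be a finite set of non-zero elements of an abelian group such that every bridgeless graph has a $B$-flow under some orientation. Then there is a universal configuration $B'$ such that no homomorphism defined on the group generated by $B$ carries $B$ into $B'$.
\end{corollary}

Here every bridgeless graph has a $(B\times B')$-flow, and $B\times B'$ maps to $B$ but not conversely. So the universality of $B\times B'$ is a strictly stronger theorem than that of $B$.

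\begin{corollary}\label{cor_odd}
For every odd $g\geq 3$ there is a configuration $B$ such that no odd number less than $g$ of elements of $B$ have sum zero, and every graph with no odd edge-cut of size less than $g$ has a $B$-flow.
\end{corollary}

The hypothesis is necessary, because the values on an edge-cut have sum zero. For example, there is one finite sum-free configuration $B$ such that a graph has a $B$-flow if and only if it has no edge-cut of size 1 or 3.

Theorem \ref{thm_main} is the flow counterpart of the restricted homomorphism dualities of Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NOdM} for classes of bounded expansion. We follow their plan: find a coloring in which any few colors span a simple structure, fold each such structure to a bounded one, and take a product. A \emph{bond} is a minimal non-empty edge-cut. Call an edge-coloring, not necessarily proper, \emph{$(p,f)$-good} if every bond with at most $p$ colors has at most $f$ edges. The coloring we need is the following.

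\begin{theorem}\label{thm_bond}
For every $p$ there are numbers $N$ and $f$ such that every graph has a $(p,f)$-good edge-coloring with at most $N$ colors.
\end{theorem}

For planar graphs this follows from low tree-depth colorings of the dual, and for $(2p+2)$-edge-connected graphs it follows by packing spanning trees. Colorings of cuts under connectivity assumptions were studied by DeVos, Johnson and Seymour \cite{DJS}, who applied them to antisymmetric flows, and by Ne\v{s}et\v{r}il, Ossona de Mendez and Zhu \cite{NOZ}.

Our constants are very large. The results do not decide the universality of any particular small configuration. In particular, they do not settle the Berge-Fulkerson conjecture or the 5-cycle double cover conjecture.

\section{Definitions and lemmas}
For $A\subseteq V(G)$, the \emph{cut} $\delta(A)$ is the set of edges with exactly one end in $A$. Its \emph{shores} are $A$ and $V(G)\setminus A$. Every cut is a disjoint union of bonds. In a connected graph, a non-empty cut is a bond if and only if both shores induce connected subgraphs. Denote by $\lambda(u,v)$ the least size of a cut separating $u$ from $v$. If it is positive, it is the size of a bond.

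For $X\subseteq E(G)$, let $G.X$ be obtained from $G$ by contracting all edges not in $X$. The cuts of $G.X$ are the cuts of $G$ contained in $X$, and likewise for bonds. Hence $B(G.X)$ can be identified with $\{[e]\colon e\in X\}\subseteq B(G)$.

In a rooted tree-decomposition $(T,\beta)$, let $\sigma(t)$ be the intersection of the bag $\beta(t)$ with the bag of the parent of $t$, where $\sigma(t)=\emptyset$ for the root. We use the following three results.

\begin{theorem}[Cygan et al. \cite{Cygan}]\label{thm_unbreakable}
For every $k\geq 1$, every simple graph $G$ has a rooted tree-decomposition $(T,\beta)$ with the following properties for each node $t$.
\begin{enumerate}[(1)]
\item $|\sigma(t)|\leq k$.
\item Every cut with at most $k$ edges has a shore containing at most $(k+1)^5$ vertices of $\beta(t)$.
\end{enumerate}
\end{theorem}

In \cite{Cygan}, item (2) is proved for all vertex separations of order at most $k$. This implies the form above, since a cut $\delta(A)$ gives the separation $(A\cup N(A),V(G)\setminus A)$.

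\begin{theorem}[Edmonds \cite{Edmonds}]\label{thm_edmonds}
If every set $X$ in a matroid has rank at least $|X|/c$, where $c$ is a positive integer, then the ground set is a union of $c$ independent sets.
\end{theorem}

\begin{theorem}[Seymour, see \cite{DOO}]\label{thm_seymour}
If $C$ is a largest circuit of a connected matroid $M$, then every circuit of $M/C$ has fewer than $|C|$ elements.
\end{theorem}

The next lemma is due to Chekuri and Shepherd \cite{CS}. We include its short proof.

\begin{lemma}\label{lem_steiner}
For every $r\geq 1$, every graph has $r$ subgraphs such that each edge lies in at most two of them, and each of them contains a $u$-$v$ path whenever $\lambda(u,v)\geq r$.
\end{lemma}

\begin{proof}
Double all edges. It then suffices to show that a graph with even degrees has $r$ edge-disjoint subgraphs, each joining all pairs with $\lambda(u,v)\geq 2r$. We use induction on the number of edges. We may assume that the graph is loopless and connected, with at least two vertices.

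A vertex $z$ of degree less than $2r$ belongs to no such pair. By Mader's splitting theorem \cite{Mader}, two edges $xz$ and $zy$ can be replaced by an edge $xy$ without decreasing $\lambda$ between vertices other than $z$. Apply induction and restore the two edges.

If all degrees are at least $2r$, take a minimal set $U$ of at least two vertices that spans at least $r(|U|-1)$ edges. By the tree-packing theorem of Nash-Williams and Tutte, $U$ induces a graph with $r$ edge-disjoint spanning trees. Contract $U$, apply induction, and add one tree to each subgraph.
\end{proof}

The following lemma reduces Theorem \ref{thm_bond} to bonds of bounded size.

\begin{lemma}\label{lem_gap}
Let $p\geq 1$ and $f\geq 2p$. If $G$ has no bond $D$ with $f<|D|\leq f^2+f$, then $G$ has a $(p,f)$-good edge-coloring with at most $(2p+2)^2$ colors.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Put $K=f^2+f$. Apply Lemma \ref{lem_steiner} with $r=2p+1$, and color each edge by the set of subgraphs containing it. A cut that separates two vertices with $\lambda(u,v)>f$ meets all $2p+1$ subgraphs, so it has more than $p$ colors. It remains to show that every bond with more than $f$ edges separates such a pair. Suppose that $D_0$ is one that does not.

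Call $u$ and $v$ equivalent if $u=v$ or $\lambda(u,v)>f$. By the hypothesis, distinct equivalent vertices satisfy $\lambda(u,v)>K$. Let $G'$ arise by identifying each equivalence class to one vertex. Then $D_0$ is a bond of $G'$, and $G$ and $G'$ have the same cuts of size at most $K$. So $G'$ has no bond of size in $(f,K]$, and any two of its vertices are separated by a cut of size at most $f$. From now on we work in $G'$. Let $D$ be a smallest bond with more than $f$ edges. Then $|D|>K\geq 2f$.

For a vertex set $S$, let $m(S)$ be the number of edges of $D$ with both ends in $S$. Call $S$ \emph{light} if $|\delta(S)|\leq f$ and $m(S)<|D|-f$. For a light set $S$ and a shore $A$ of $D$, we have
\begin{equation}\label{eq_light}
|\delta(A\cap S)|\leq f^2.
\end{equation}
Indeed, this cut consists of $m(S)$ edges of $D$ and some edges of $\delta(S)$, so it is smaller than $D$. Split it into bonds. Each of them has at most $f$ edges by the choice of $D$. Each contains an edge of $\delta(S)$, since otherwise it would be a proper subset of $D$. So there are at most $f$ of them, which proves (\ref{eq_light}).

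Take a Gomory-Hu tree \cite{GH} of $G'$. Each of its edges divides $V(G')$ into two sets joined by at most $f$ edges of $G'$. At least one of the two is light, because $|D|>2f$. Direct each tree edge away from a light side, and let $v$ be a sink. The branches at $v$ partition $V(G')\setminus\{v\}$ into light sets.

Let $A$ be the shore of $D$ not containing $v$. By (\ref{eq_light}), the components of the graphs $G'[A\cap S]$, where $S$ runs over the branches, partition $A$ into connected sets $X_1,\ldots,X_h$ with $|\delta(X_i)|\leq f^2$. Order them so that every $A_i=X_1\cup\cdots\cup X_i$ is connected. Let $C_i$ be the component of $G'-A_i$ containing $V(G')\setminus A$. Each $\delta(C_i)$ is a bond, and
$$\delta(C_1)\subseteq\delta(X_1),\qquad \delta(C_{i+1})\subseteq\delta(C_i)\cup\delta(X_{i+1}),\qquad \delta(C_h)=D.$$
The first of these bonds with more than $f$ edges has at most $f+f^2$ edges, a contradiction.
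\end{proof}

Next we show that a configuration with only short circuits folds onto a bounded part of itself.

\begin{lemma}\label{lem_fold}
For all $f\geq 1$ and $u\geq 0$ there is a number $r(f,u)$ with the following property. Let $A$ be a configuration and $U$ a subspace of dimension at most $u$ of the same vector space. Suppose that every minimal subset of $A$ that is linearly dependent modulo $U$ has at most $f$ elements. Then there is a linear map $\psi$ from $U+\langle A\rangle$ to itself that fixes $U$ pointwise and satisfies $\psi(A)\subseteq A$ and $|\psi(A)|\leq r(f,u)$.
\end{lemma}

\begin{proof}
We use induction on $f$, for all $u$ at once. Let $M$ be the matroid on $A$ given by linear dependence modulo $U$, and let $A_1,\ldots,A_h$ be its connected components. The spaces $U+\langle A_i\rangle$ are independent modulo $U$. So it suffices to define $\psi$ on each of them separately, fixing $U$.

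If $|A_i|=1$, let $\psi_i$ be the identity. This is the only case when $f=1$. Otherwise, let $C$ be a largest circuit in $A_i$ and put $U_i=U+\langle C\rangle$. By Theorem \ref{thm_seymour}, the induction hypothesis for $f-1$ applies to $A_i$ and $U_i$, and gives a map $\psi_i$. In both cases $A_i'=\psi_i(A_i)$ is a subset of $A_i$ whose size is at most a number $r'$ depending only on $f$ and $u$.

Call $i$ and $j$ equivalent if some linear isomorphism from $U+\langle A_i'\rangle$ to $U+\langle A_j'\rangle$ fixes $U$ pointwise and maps $A_i'$ onto $A_j'$. Each $A_i'$ is isomorphic in this sense to a subset of $U\oplus\Z_2^{r'}$, so there are at most $2^{2^{u+r'}}$ classes. Choose one representative of each class. On $U+\langle A_i\rangle$, let $\psi$ be $\psi_i$ followed by an isomorphism onto the representative. Then $\psi(A)\subseteq A$ and $|\psi(A)|\leq r'2^{2^{u+r'}}$.
\end{proof}

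By Fleischner's splitting lemma (see \cite{Zhang}), a bridgeless graph can be turned into a disjoint union of circuits and subdivisions of bridgeless cubic graphs by splitting vertices. Two standard facts follow.
\begin{enumerate}[(F1)]
\item A bridgeless graph with at most $m$ edges, where $m\geq 3$, has a $B(H)$-flow for some bridgeless cubic graph $H$ with at most $m$ edges.
\item The only connected bridgeless graph with at most 15 edges and no nowhere-zero $\Z_2^2$-flow is $P$.
\end{enumerate}

The last lemma is needed only for Corollary \ref{cor_strongest}. Its analogue for colorings by cubic graphs follows from Theorem \ref{thm_counter} and a theorem of Ma, Mattiolo, Steffen and Wolf \cite{MMSW}.

\begin{lemma}\label{lem_nograph}
There is no graph $H$ such that $B(H)$ is universal.
\end{lemma}

\begin{proof}
Suppose that $H$ is such a graph with the fewest edges. We may take $H$ connected. Considering the graphs $H.X$, we see that distinct edges have distinct classes and that no proper subset of $B(H)$ is universal. In particular, $H$ is 3-edge-connected. Identify $E(H)$ with $B(H)$. In a $B(H)$-flow on a cubic graph, the three values at each vertex form a 3-cut of $H$.

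We first show that for every bridgeless graph $G$, every non-loop edge $e=uv$ of $G$ and every $b\in B(H)$, some $B(H)$-flow on $G$ has value $b$ on $e$. Take a bridgeless graph $G_b$ with no $(B(H)\setminus\{b\})$-flow. Replace each edge $xy$ of $G_b$ by a copy of $G-e$ and two edges $xu$ and $yv$. The resulting graph is bridgeless. A $B(H)$-flow on it has equal values on each such pair of edges, so it induces flows on $G_b$ and on all copies of $G$. Some edge of $G_b$ has value $b$, and the corresponding copy of $G$ carries the required flow.

Next we find a non-loop edge $e$ of $H$ that lies in at most two 3-cuts. The 3-cuts of a 3-edge-connected graph do not cross, so their shores avoiding a fixed vertex form a laminar family. If these shores are pairwise disjoint, any non-loop edge will do. Otherwise, let $X$ be minimal among the shores that properly contain another shore $X'$, and take $e\in\delta(X')\setminus\delta(X)$. Both ends of $e$ lie in $X$. Hence every shore in the family whose cut contains $e$ is a proper subset of $X$. Such shores are pairwise disjoint, so at most two of their cuts contain $e$.

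For any $b\in B(H)$, we now have a linear map carrying $B(H)$ into itself and $e$ to $b$. The image of $B(H)$ is universal, so it equals $B(H)$, and the map is an automorphism. Therefore every edge of $H$ lies in at most two 3-cuts.

Let $X$ be the set of values of a $B(H)$-flow on $P$. Then $H.X$ has no nowhere-zero $\Z_2^2$-flow, so it is the Petersen graph by (F2). Its ten vertex stars are 3-cuts of $H$ and cover each edge of $X$ twice. So no other 3-cut of $H$ meets $X$. Let $G$ be the counterexample in Theorem \ref{thm_counter}, and take a $B(H)$-flow on $G$ with some value in $X$. Since $G$ is connected, the values at every vertex form one of the ten stars. This is a Petersen coloring of $G$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm_bond}}
Fix $p\geq 1$, and put
$$L=2^p+1,\qquad f=L^{L^L}.$$
The main work is the following lemma. It is essential that $f$ does not depend on $K$.

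\begin{lemma}\label{lem_small}
For every $K\geq 1$ there is a number $d$ such that every graph has a $\Z_2^d$-flow $\phi$ which takes more than $p$ values on every bond $D$ with $f<|D|\leq K$.
\end{lemma}

Theorem \ref{thm_bond} follows quickly from it. Apply the lemma with $K=f^2+f$. For each set $I\subseteq\Z_2^d$ with $|I|\leq p$, the graph $G.\phi^{-1}(I)$ has no bond of size in $(f,K]$. Let $c_I$ be its coloring from Lemma \ref{lem_gap}, extended to $E(G)$ arbitrarily with the same colors. Color each edge $e$ by the list consisting of $\phi(e)$ and all $c_I(e)$. The number of colors depends only on $p$. A bond with at most $p$ colors is a bond of some $G.\phi^{-1}(I)$ and has at most $p$ colors under $c_I$. So it has at most $f$ edges.

\medskip
The rest of this section proves Lemma \ref{lem_small}. We may treat components separately. Moreover, every connected graph has the form $G'.X$ for a connected simple graph $G'$ of maximum degree at most 3, and a suitable flow on $G'$ restricts to one on $G'.X$. So assume that $G$ itself is connected and simple, with maximum degree at most 3.

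Put $k=4K$ and $q=(k+1)^5$, and let $(T,\beta)$ be given by Theorem \ref{thm_unbreakable}. Since $G$ is connected, we may discard the nodes with empty bags. For a node $t$, let $\alpha(t)$ be the union of the bags of $t$ and its descendants, with $\sigma(t)$ removed. Every neighbor of a vertex of $\alpha(t)$ lies in $\alpha(t)\cup\sigma(t)$. Let $E_t$ be the set of edges with an end in $\alpha(t)$, and let
$$O_t=\langle [e]\colon\ e\notin E_t\rangle\subseteq W(G).$$

The \emph{parts} of $t$ are the non-empty sets $E_c$, where $c$ is a child of $t$, and the sets $\{e\}$, where $e\in E_t$ lies in no such $E_c$. They partition $E_t$. For a part $Q$, let $\at(Q)$ be the set of vertices of $\beta(t)$ incident with an edge of $Q$. This is a non-empty subset of $\sigma(c)$ in the first case, and consists of the two ends of $e$ in the second.

Let $H_t$ be the graph on $\beta(t)$ obtained by making $\sigma(t)$ and every $\at(Q)$ into a clique. Its maximum degree is at most $4k$. A component of $G-\beta(t)$ either lies in $\alpha(c)$ for a child $c$ or is disjoint from $\alpha(t)$. This gives the following property.
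\begin{enumerate}
\item[$(*)$] The vertices of $\beta(t)$ on any path of $G$, taken in order, form a path of $H_t$.
\end{enumerate}

A \emph{trace} on a set $Q\subseteq E(G)$ is the intersection of $Q$ with a cut. Equivalently, it is a set $X\subseteq Q$ with $[X]\in\langle[e]\colon e\notin Q\rangle$. We have
$$\delta(A)\cap E_t=\delta(A\cap\alpha(t))\,\triangle\,\big(\delta(A\cap\sigma(t))\cap E_t\big),$$
so the traces on $E_t$ have at most $2^k$ different classes. The same bound therefore holds for the traces on any part.

Call $X$ \emph{local at $t$} if $|X|\leq K$ and $X=X_1\triangle X_2$, where $X_i$ is a trace on a part $Q_i$ of $t$, and $\at(Q_1)$ and $\at(Q_2)$ are at distance at most $q$ in $H_t$. We allow $Q_1=Q_2$. Define
\begin{align*}
S_t&=\{[X]\colon\ X \text{ is local at } t\}\setminus O_t,\\
Y_t&=\{[X]\colon\ X \text{ is a trace on } E_t \text{ and } |X|\leq K\}\setminus\{0\}.
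\end{align*}
Thus $Y_t\subseteq O_t$ and $|Y_t|\leq 2^k$, and $Y_t=\emptyset$ for the root. If $X$ is local at $t$ and $[X]\in O_t$, then $X$ is a trace on $E_t$. Hence
\begin{equation}\label{eq_local}
[X]\in S_t\cup Y_t\cup\{0\}\quad\text{for every $X$ that is local at $t$.}
\end{equation}
In particular, $Y_c\subseteq S_t\cup Y_t$ for each child $c$ of $t$. For $y\in Y_t$, let the \emph{origin} $o(t,y)$ be the lowest ancestor $u$ of $t$ with $y\notin Y_u$. Then $y\in S_{o(t,y)}$.

\begin{claim}\label{cl_density}
There is a number $c$, depending only on $K$, such that each $S_t$ is a union of $c$ sets that are linearly independent modulo $O_t$.
\end{claim}

\begin{proof}
Let $S\subseteq S_t$ be non-empty. For each $s\in S$, fix a local set $X_s$ with $[X_s]=s$, its two parts $Q_1$ and $Q_2$, and a vertex $v_s\in\at(Q_1)$. Put $N_s=\at(Q_1)\cup\at(Q_2)$. All of $N_s$ is within distance $q+2$ of $v_s$ in $H_t$.

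The degrees in $H_t$, the number of parts at a vertex and the number of classes of traces on a part are all bounded in terms of $K$. So a greedy choice gives $S'\subseteq S$ with $|S'|\geq|S|/c_0$, where the integer $c_0$ depends only on $K$, such that the vertices $v_s$ for $s\in S'$ are pairwise at distance more than $3q+4$. The sets $N_s$ for $s\in S'$ are then pairwise at distance more than $q$. In particular, different elements of $S'$ use different parts, and their sets $X_s$ are disjoint. Let $Z$ be the union of these sets.

Call a component of $G-Z$ \emph{big} if it contains more than $q$ vertices of $\beta(t)$, and \emph{small} otherwise. Let $s,s'\in S'$ be distinct. A path from an end of an edge of $X_s$ to an end of an edge of $X_{s'}$ meets both $N_s$ and $N_{s'}$. By $(*)$, it contains more than $q$ vertices of $\beta(t)$. Hence a small component is incident with at most one of the sets $X_s$.

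Let $b$ be the number of big components. If $b\geq 2$, then more than $k$ edges leave each of them, by Theorem \ref{thm_unbreakable}(2). In this case $bk\leq 2|Z|\leq 2K|S'|$, so $b\leq|S'|/2$.

Suppose that a non-empty set $J\subseteq S'$ has sum zero. Then $\bigcup_{s\in J}X_s$ is a cut, and its shores are unions of components of $G-Z$. We show that each shore $A$ contains a big component. If not, take $s\in J$ and let $A_s$ be the union of the components in $A$ that are incident with $X_s$. They are small, so $\delta(A_s)=\delta(A)\cap X_s=X_s$. This gives $s=0$, contrary to $s\notin O_t$.

By taking symmetric differences, it follows that different zero-sum subsets of $S'$ divide the big components in different ways. So the space of these subsets has dimension at most $\max\{b-1,0\}\leq|S'|/2$. Therefore
$$\dim\langle S\rangle\geq |S'|/2\geq |S|/(2c_0).$$
The space $\langle S\rangle\cap O_t$ consists of classes of traces on $E_t$, so its dimension is at most $k$. Thus the rank of $S$ modulo $O_t$ is at least $\max\{1,\dim\langle S\rangle-k\}\geq\dim\langle S\rangle/(k+1)$. Theorem \ref{thm_edmonds} gives the claim with $c=2c_0(k+1)$.
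\end{proof}

Put $a=(k+1)L$ and $d=ca$. We construct a linear map $\phi\colon W(G)\to(\Z_2^a)^c$. Process the nodes so that each comes after its parent, and at the node $t$ extend $\phi$ to $S_t$.

Just before this step, the domain of $\phi$ is contained in $O_t$. To see this, let $Q$ be a part of an earlier node. Then $Q$ either contains $E_t$ or is disjoint from it. In both cases the class of any trace on $Q$ lies in $O_t$.

On the other hand, $\phi$ is already defined on $Y_t$, and on $Y_u$ for every ancestor $u$ of $t$, because the origins of these vectors have been processed. So we can define
$$R_0(t)=\emptyset,\qquad R_{j+1}(t)=\bigcup_{y\in Y_t}\big(\{\phi(y)\}\cup R_j(o(t,y))\big).$$
These lists imitate the weakly reachable sets used in low tree-depth colorings. They increase with $j$, and $|R_L(t)\cup\{0\}|\leq(2^k+1)^L<2^a$.

Cover $S_t$ by $c$ sets as in Claim \ref{cl_density}. As in Jaeger's proof of the 8-flow theorem, we use one factor of the group for each set. On the $i$-th set, the $i$-th coordinate of $\phi$ can be prescribed arbitrarily. We choose it outside the projection of $R_L(t)\cup\{0\}$ to the $i$-th factor $\Z_2^a$. This gives an extension with
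\begin{equation}\label{eq_avoid}
\phi(s)\notin R_L(t)\cup\{0\}\quad\text{for every } s\in S_t.
\end{equation}
After the last node, extend $\phi$ linearly to $W(G)$. Note that $\phi$ is non-zero on every $S_t$, and hence on every $Y_t$.

Now let $D$ be a bond with $|D|\leq K$ on whose edges $\phi$ takes at most $p$ values. We must show that $|D|\leq f$. We use two facts. First, $[X]\neq 0$ whenever $\emptyset\neq X\subsetneq D$. Second,
\begin{equation}\label{eq_few}
\phi([X]) \text{ takes fewer than $L$ values as $X$ runs over the subsets of $D$.}
\end{equation}

\begin{claim}\label{cl_width}
For every node $t$, fewer than $L$ parts of $t$ meet $D$.
\end{claim}

\begin{proof}
Suppose that distinct parts $Q_1,\ldots,Q_L$ meet $D$. If a shore of $D$ avoids $\beta(t)$, then it lies in one component of $G-\beta(t)$, and $D$ meets at most one part. So both shores meet $\beta(t)$. One of them, say $A$, contains at most $q$ vertices of $\beta(t)$. Since $G[A]$ is connected, $A\cap\beta(t)$ is connected in $H_t$ by $(*)$.

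Each $Q_i$ has an edge with an end in $A$. Follow a path in $G[A]$ from this end until it first meets $\beta(t)$. It does so in $\at(Q_i)$. Hence the sets $\at(Q_i)$ are pairwise at distance at most $q$ in $H_t$.

Put $X_i=D\cap Q_i$. For $i\neq j$, the set $X_i\triangle X_j$ is local at $t$. It is a non-empty proper subset of $D$, because $L\geq 3$. By (\ref{eq_local}), its class lies in $S_t\cup Y_t$, so $\phi([X_i])\neq\phi([X_j])$. This contradicts (\ref{eq_few}).
\end{proof}

Put $D_t=D\cap E_t$ and $y_t=[D_t]$. The sets $D_t$ grow towards the root. If $\emptyset\neq D_t\neq D$, then $y_t\in Y_t$.

\begin{claim}\label{cl_height}
On any path of $T$ starting at the root, $D_t$ takes fewer than $L^{L-1}$ values other than $\emptyset$ and $D$.
\end{claim}

\begin{proof}
Let $\Pi$ be the subpath on which $\emptyset\neq D_t\neq D$. We prove the following statement by induction on $j$.
\begin{quote}
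If $D_t$ takes at least $L^{j-1}$ values on a subpath $\Pi'$ of $\Pi$, then there are a node $u$ of $\Pi'$ and $j$ nodes $t$ of $\Pi'$, equal to or below $u$, whose sets $D_t$ are distinct and whose vectors $y_t$ lie in $Y_u$.
\end{quote}
The case $j=1$ is clear. Suppose that $D_t$ takes at least $L^j$ values on $\Pi'$. Let $t_0$ be the lowest node of $\Pi'$, and put $t_{i+1}=o(t_i,y_{t_i})$ as long as this node lies on $\Pi'$.

Assume that $t_0,\ldots,t_{L-1}$ are all defined. For $0\leq i<h\leq L-1$ we have $y_{t_i}\in S_{t_{i+1}}$ and $\phi(y_{t_h})\in R_{h-i}(t_{i+1})\subseteq R_L(t_{i+1})$. By (\ref{eq_avoid}), the $L$ values $\phi(y_{t_i})$ are distinct, contrary to (\ref{eq_few}).

Therefore the nodes $t_i$ divide $\Pi'$ into at most $L-1$ segments. Each segment has some $t_i$ as its lowest node, and $y_{t_i}\in Y_u$ for all its nodes $u$. On one of the segments, $D_t$ takes more than $L^{j-1}$ values. Apply the induction hypothesis to the subpath of this segment on which $D_t\neq D_{t_i}$, and add $t_i$ to the $j$ nodes obtained. This completes the induction.

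If the claim fails, the case $j=L$ gives a node $u$ and sets $X_1\subsetneq\cdots\subsetneq X_L\subseteq D_u$ whose classes lie in $Y_u\subseteq O_u$. For $i<h$, the set $X_h\setminus X_i$ is then a trace on $E_u$ and a non-empty proper subset of $D$. So its class lies in $Y_u$, and $\phi([X_i])\neq\phi([X_h])$. This again contradicts (\ref{eq_few}).
\end{proof}

Finally, we split $D$ recursively into single edges, starting from $D=D_t$ at the root. Given a set $X$ of the form $D_t$ with $|X|\geq 2$, take the lowest node $t$ with $D_t=X$, and split $X$ into its non-empty intersections with the parts of $t$. Each piece is a proper subset of $X$, and is a single edge or a set $D_c$ for a child $c$ of $t$. By Claim \ref{cl_width}, there are fewer than $L$ pieces. By Claim \ref{cl_height}, the recursion has depth at most $L^{L-1}$. Hence $|D|\leq L^{L^{L-1}}\leq f$. This proves Lemma \ref{lem_small} and Theorem \ref{thm_bond}. \qed

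\section{Proof of Theorem \ref{thm_main} and its corollaries}
Take an $(n,f)$-good edge-coloring of $G$ with at most $N$ colors, as in Theorem \ref{thm_bond}. For a set $I$ of at most $n$ colors, let $A_I\subseteq B(G)$ consist of the classes of the edges with colors in $I$. Given a minimal dependent subset of $A_I$, choose one such edge for each of its vectors. These edges form a bond with at most $n$ colors, so there are at most $f$ of them.

Put $r=r(f,0)$. Lemma \ref{lem_fold} gives a linear map $\psi_I$ on $\langle A_I\rangle$ with $\psi_I(A_I)\subseteq B(G)$ whose image $W_I$ has dimension at most $r$. Extend it to a linear map $\psi_I\colon W(G)\to W_I$, and define
$$\phi=(\psi_I)_I\colon\ W(G)\longrightarrow\bigoplus_I W_I.$$
This is a flow in a space of dimension at most $d=2^Nr$, which depends only on $n$.

Let $A$ be a set of at most $n$ values of this flow. Choose one edge for each value, and let $I$ be the set of colors of these edges. The projection onto $W_I$ carries $A$ into $\psi_I(A_I)\subseteq B(G)$. Thus $A\to B(G)$, and the theorem is proved. \qed

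\medskip
The corollaries use the theorem in the following form.

\begin{lemma}\label{lem_class}
Let $\mathcal{C}$ be a non-empty class of graphs closed under disjoint union. For every $n$ there are a configuration $B$ and a graph $H\in\mathcal{C}$ such that every graph in $\mathcal{C}$ has a $B$-flow, and $A\to B(H)$ for every $A\subseteq B$ with $|A|\leq n$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm_main} to every graph in $\mathcal{C}$. Only finitely many sets of values $B_1,\ldots,B_h\subseteq\Z_2^d$ occur. Let $G_i\in\mathcal{C}$ be a graph giving $B_i$. Place $B_i$ in the $i$-th summand of $(\Z_2^d)^h$, and let $B$ be the union of these sets. Let $H$ be the disjoint union of $G_1,\ldots,G_h$. For $A\subseteq B$ with $|A|\leq n$, the maps $A\cap B_i\to B(G_i)$ combine to a map $A\to B(H)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_local}]
Apply Lemma \ref{lem_class} to the class of bridgeless graphs. Since $0\notin B(H)$, we have $0\notin B$, so $B$ is universal. By (F1), we may replace $H$ by a bridgeless cubic graph.

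Let $n\leq 59$. A set $A\subseteq B$ with $|A|\leq n$ maps to $B(H.X)$ for some $X$ with $|X|\leq 59$. By (F1), it maps to the configuration of a bridgeless cubic graph with at most 59 edges, and so with at most 38 vertices. By Theorem \ref{thm_counter}, $A\to B(P)$.

On the other hand, the counterexample of order 52 has 78 edges. For any universal $B$, the values of a $B$-flow on it form a subset of $B$ with at most 78 elements that does not map to $B(P)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_strongest}]
Let $B'$ and $H$ be given by Corollary \ref{cor_local} with $n=|B|$. Suppose that a homomorphism $h$ carries $B$ into $B'$. Then every bridgeless graph has an $h(B)$-flow. Since $|h(B)|\leq n$, we have $h(B)\to B(H)$. So $B(H)$ is universal, contrary to Lemma \ref{lem_nograph}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_odd}]
Apply Lemma \ref{lem_class} with $n=g$ to the class of graphs with no odd cut of size less than $g$. Suppose that $j$ elements of $B$ have sum zero, where $j<g$ is odd. Mapping them to $B(H)$ gives a list of $j$ edges of $H$ whose classes have sum zero. The edges that occur an odd number of times in the list form an odd cut of size at most $j$, a contradiction.
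\end{proof}

\end{document}
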